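\documentclass[letterpaper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=red!50!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\let\eps\varepsilon
\newcommand*{\APoG}{\mathrm{APoG}}
\newcommand*{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\shelfPack}{\mathtt{shelfPack}}
\DeclareMathOperator{\starPack}{\mathtt{starPack}}
\DeclareMathOperator{\skewedPack}{\mathtt{skewed2Pack}}

\title{Improved Bounds on the Price of Guillotinability\\for Geometric Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

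\begin{abstract}
\noindent
The \emph{Two-dimensional Bin Packing (2BP)} problem asks us to place a given set of rectangles,
axis-aligned and without overlap, in as few unit squares as possible.
In its \emph{guillotine} variant, the rectangles in each bin must be separable
by recursive end-to-end cuts.
Let $\lambda$ be the asymptotic worst-case ratio between the optima of the two problems.
Bansal and Khan [SODA'14] conjectured that $\lambda = 4/3$, which would match a simple lower bound.
The best upper bound has been the harmonic constant $T_\infty \approx 1.691$, due to Caprara.
Khan and Sharma obtained the bound $\frac43(1+8\delta)$ for \emph{$\delta$-skewed} instances,
where every rectangle has a side of length at most $\delta$.

We prove that $\lambda \le 8/5$, with no restriction on the rectangles.
Three stages of cuts suffice for this bound.
We also prove the conjecture for instances in which all widths exceed $1/3$.
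For $\delta$-skewed instances, we improve the bound to $\frac43(1+\delta)$
and reduce the number of stages from four to two.
The conjecture remains open in general.
\end{abstract}

\section{Introduction}

An instance of Two-dimensional Bin Packing (2BP) is a set $I$ of rectangular items,
where item $i$ has width $w(i) \in (0,1]$ and height $h(i) \in (0,1]$.
The items must be placed in unit square bins, parallel to the axes and with disjoint interiors.
We write $\opt(I)$ for the least number of bins that suffices.
Items may not be rotated unless we say otherwise.

Algorithms for 2BP are compared by their asymptotic approximation ratio (AAR),
which is the worst-case ratio to $\opt(I)$ as $\opt(I)$ tends to infinity.
An AAR arbitrarily close to 1, i.e., an asymptotic approximation scheme (APTAS),
is impossible unless P=NP~\cite{bcks}.
A sequence of works~\cite{cgj,caprara,bcs,jp} led to the AAR
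$1+\ln(3/2)+\eps < 1.406$ of Bansal and Khan~\cite{bk}, which is still the best known.

Cutting-stock applications often require a packing to be \emph{guillotinable}:
one must be able to separate the items by repeatedly cutting a piece from edge to edge,
parallel to an axis, without cutting any item.
Following Gilmore and Gomory~\cite{gg}, a packing is \emph{$k$-stage} if
$k$ rounds of parallel cuts, in alternating directions, are enough,
apart from one final cut that trims waste from each item.
Let $\opt_g(I)$ be the least number of bins in a guillotinable packing of $I$.
Unlike $\opt(I)$, this quantity admits an APTAS, due to Bansal, Lodi, and Sviridenko~\cite{bls}.

It is therefore natural to ask how far apart the two optima can be.
The \emph{Asymptotic Price of Guillotinability} (APoG) is the infimum of all $\lambda$
for which there is a constant $c$ such that $\opt_g(I) \le \lambda\opt(I)+c$ for every $I$.
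The APoG of a class of instances is defined in the same way.
A pinwheel of four rectangles shows that $\APoG \ge 4/3$ (see Appendix~\ref{sec:lb}),
and Bansal and Khan~\cite{bk} conjectured that equality holds.
Caprara~\cite{caprara} proved that $\APoG \le T_\infty \approx 1.691$ using 2-stage packings.
He also showed that this constant is tight for 2-stage packings with a fixed first direction.
To our knowledge, no better upper bound on APoG was known.

Khan and Sharma~\cite{ks} went below $T_\infty$ in a special case.
An item is \emph{$\delta$-skewed} if its width or its height is at most $\delta$.
They showed that $\delta$-skewed items have a 4-stage packing into
$\frac43(1+8\delta)(1+7\eps)\opt(I)+O(1/\eps^2)$ bins,
and that the lower bound of $4/3$ holds for every $\delta>0$.
This determines APoG in the limit $\delta \to 0$.
Their bound weakens quickly as $\delta$ grows: their refined analysis gives
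$76/45 \approx 1.689$ for $\delta = 1/16$.

\subsection{Related Works}

The 2-stage version of 2BP has an APTAS~\cite{clm}.
In strip packing, where there is a single bin of unbounded height,
a constant number of guillotine stages is asymptotically optimal~\cite{sw}.
Approximation schemes for skewed items are known for 2BP~\cite{ks}
and for two-dimensional knapsack with rotations~\cite{kkw}.

Another line of work asks how many rectangles of a given packing
can be separated by guillotine cuts \emph{without moving them}.
For squares, a constant fraction can be separated~\cite{abed,bkkk}.
For $n$ arbitrary rectangles, Gajjala, Raman, and Ray~\cite{grr} recently showed that
the worst-case answer is $\Theta(n/\log^* n)$.
So rearranging the items is necessary for any constant bound on APoG.

\subsection{Our Contributions}

Our main result improves the upper bound on APoG without any skewness assumption.

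\begin{theorem}\label{thm:main}
For every $\eps>0$, every set $I$ of items has a 3-stage packing into at most
$(8/5+\eps)\opt(I)+O_\eps(1)$ bins. In particular, $\APoG \le 8/5$.
\end{theorem}

It follows that the APTAS of~\cite{bls} finds, in polynomial time,
a guillotinable packing into $(8/5+\eps)\opt(I)+O_\eps(1)$ bins.

The same method proves the conjecture for a class of instances that allows large items
and contains the pinwheel example.

\begin{theorem}\label{thm:third}
For every $\eps>0$, every set $I$ of items of width more than $1/3$ has a 3-stage packing into at most
$(4/3+\eps)\opt(I)+O_\eps(1)$ bins. The APoG of this class is exactly $4/3$.
\end{theorem}

By symmetry, the same holds if all heights exceed $1/3$.
Finally, we improve the bound of~\cite{ks} on its own class of instances, for every $\delta$.

\begin{theorem}\label{thm:skewed}
Let $\delta \in (0,1/2]$, $K := \floor{1/\delta}$, and $\eps>0$.
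There is a randomized polynomial-time algorithm that packs any set $I$ of $\delta$-skewed items
so that each bin is 2-stage and the expected number of bins is at most
\[ \left(\frac{4(K+1)}{3K+1}+\eps\right)\opt(I)+O_{\eps,\delta}(1)
\le \left(\frac43(1+\delta)+\eps\right)\opt(I)+O_{\eps,\delta}(1). \]
\end{theorem}

The first cut is horizontal in some of these bins and vertical in the others.
For $\delta=1/16$, the ratio is $68/49 \approx 1.388$.
Theorem~\ref{thm:main} and the bound on APoG implied by Theorem~\ref{thm:skewed}
also hold with rotations (see Appendix~\ref{sec:lb}).

We do not settle the conjecture. The general value of APoG is now known to lie in $[4/3, 8/5]$.
Theorem~\ref{thm:main} also does not improve the AAR for general 2BP.

Our starting point is Caprara's analysis~\cite{caprara}. It charges $1/k$ to an item
that fits $k$ times across a shelf, and bounds the number of bins by the largest total charge
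on a horizontal line of an optimal packing.
The worst lines cross an item of width just over $1/2$, whose shelf is half empty.
We put some of that item's neighbors into the empty half.
A neighbor may extend above or below the item, so the combined shelf is taller,
and this increases the charge on other lines.
We choose the combined shelves at random, with probabilities that balance the two effects.

Section~\ref{sec:general} proves Theorems~\ref{thm:main} and~\ref{thm:third},
and Section~\ref{sec:skewed} proves Theorem~\ref{thm:skewed}.

\section{Preliminaries}\label{sec:prelim}

Consider a packing in which the bottom edge of item $i$ is at height $y(i)$ in its bin.
The \emph{span} of $i$ is the interval $J(i) := [y(i), y(i)+h(i)) \subseteq [0,1)$.
We say that $i$ \emph{covers} the points of $J(i)$, and that two items in the same bin \emph{meet}
if their spans intersect.
Items of one bin that cover a common point have total width at most 1.
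This is the only property of a packing that we will use.

The \emph{class} of item $i$ is $\floor{1/w(i)}$, so items of class $k$ have width in $(\frac1{k+1},\frac1k]$.
Items of class 1 are called \emph{wide}. No two wide items meet.

\medskip\noindent\textbf{Harmonic Weights:}
For an integer $M \ge 2$, the weight function of Lee and Lee~\cite{ll} is
\[ \omega_M(x) := \begin{cases} 1/\floor{1/x} & \text{if } 1/M < x \le 1,\\
Mx/(M-1) & \text{if } 0 < x \le 1/M. \end{cases} \]
Note that $\omega_M(x) \le \min(1,2x)$. When $M$ is fixed, we write $\omega(i)$ for $\omega_M(w(i))$.

\medskip\noindent\textbf{Dual Feasible Functions:}
We call a nondecreasing function $v:(0,1]\to[0,1]$ \emph{dual feasible} if
$\sum_j v(h_j) \le 1$ whenever $\sum_j h_j \le 1$.
For a list $L$ of numbers in $(0,1]$, let $\lp(L) := \sup_v \sum_{h\in L} v(h)$,
where $v$ ranges over all dual feasible functions.
By duality, $\lp(L)$ is the value of the configuration LP of the 1-D bin packing instance $L$.
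(Dual prices $\pi_s$ on the sizes $s$ extend to the dual feasible function
$v(h) = \max(\{0\}\cup\{\pi_s : s \le h\})$.)

\begin{theorem}[Karmarkar and Karp~\cite{kk}]\label{thm:kk}
Any list $L$ can be packed into $\lp(L)+O(\log^2(2+\lp(L)))$ unit bins in polynomial time.
For every $\eta>0$, this is at most $(1+\eta)\lp(L)+O_\eta(1)$.
\end{theorem}

\noindent\textbf{Coloring Intervals:}
The next lemma is the weighted form of greedy interval coloring.
Part (b) is the usual way of applying dual feasible functions to rectangle packings~\cite{fs,caprara}.

\begin{lemma}\label{lem:color}
Let $J_1,\dots,J_n$ be intervals of the form $[a,b)$, with weights $p_1,\dots,p_n \ge 0$.
Suppose that the intervals containing any one point have total weight at most $C$.
\begin{enumerate}[(a),noitemsep]
\item If $C=1$, there is a random subfamily of pairwise disjoint intervals
that includes each $J_j$ with probability $p_j$.
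\item If all intervals lie in $[0,1)$ and $v$ is dual feasible, then $\sum_j p_j\, v(|J_j|) \le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Process the intervals in order of their left endpoints.
Give $J_j$ a set $A_j \subseteq [0,C)$ of measure $p_j$ that avoids the sets of all
earlier intervals intersecting $J_j$.
This is possible, because those intervals contain the left endpoint of $J_j$
and so have total weight at most $C-p_j$.
For each $s \in [0,C)$, the intervals $J_j$ with $s \in A_j$ are pairwise disjoint.
For (a), choose $s$ uniformly at random.
For (b), integrate the inequality $\sum_{j: s\in A_j} v(|J_j|) \le 1$ over $s$.
\end{proof}

\section{Guillotinable Packing of General Rectangles}\label{sec:general}

We convert an arbitrary packing into a 3-stage packing.
We first reduce this task to a question about the horizontal lines of a single bin.
We then answer the question for items of width more than $1/3$, and finally for all items.

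\subsection{Packing With Stars}\label{sec:stars}

\begin{definition}[Star]
A \emph{star} is a set of items from one bin, each of width more than $1/5$,
consisting of a \emph{center} and one or more \emph{leaves}.
Every leaf must meet the center, and no two leaves may meet each other.
The \emph{span} of a star is the union of the spans of its items.
It is an interval, and its length is the \emph{height} of the star.
\end{definition}

A star fits in a shelf of width 1 and of the same height as the star.
Keep the relative vertical positions of its items,
put the center against the left edge, and put the leaves immediately to the right of the center.
Each leaf fits, because it meets the center and so their widths add up to at most 1.
One vertical cut followed by horizontal cuts separates the items, up to trimming.
See Figure~\ref{fig:star}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=3.6,
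wide/.style={draw,fill=black!30}, other/.style={draw,fill=black!10}]
\path[wide] (0,0) rectangle (0.58,0.3) node[pos=0.5] {$W$};
\path[wide] (0.4,0.72) rectangle (1,1) node[pos=0.5] {$W'$};
\path[other] (0.62,0.1) rectangle (0.98,0.62) node[pos=0.5] {$a$};
\path[other] (0,0.4) rectangle (0.35,0.92) node[pos=0.5] {$b$};
\path[other] (0.355,0.34) rectangle (0.615,0.68) node[pos=0.5] {$c$};
\draw[thick] (0,0) rectangle (1,1);
\draw[->,thick] (1.15,0.34) -- (1.45,0.34);
\begin{scope}[xshift=1.6cm]
\path[other] (0,0.1) rectangle (0.36,0.62) node[pos=0.5] {$a$};
\path[wide] (0.36,0) rectangle (0.94,0.3) node[pos=0.5] {$W$};
\path[other] (0.36,0.34) rectangle (0.62,0.68) node[pos=0.5] {$c$};
\draw[thick] (0,0) rectangle (1,0.68);
\draw[dashed,thick] (0.36,-0.04) -- (0.36,0.72);
\end{scope}
\end{tikzpicture}
\caption{A bin with two wide items $W$ and $W'$, and the shelf for the star with center $a$
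and leaves $W$ and $c$. In the terms introduced below, $a$ and $b$ are guests and $c$ is a rider.}
\label{fig:star}
\end{figure}

\begin{definition}[Plan]
Fix $M \ge 2$. A \emph{plan} for a bin consists of some stars with no items in common,
together with a set of other items of the bin, called \emph{loose} items.
The stars and the loose items are the \emph{pieces} of the plan.
A star has weight 1, and a loose item $i$ has weight $\omega(i)$.
For $y \in [0,1)$, $\load(y)$ is the total weight of the pieces whose span contains $y$.
\end{definition}

Given a plan for each bin and a parameter $\eps \in (0,1)$, the procedure $\shelfPack$
packs all the pieces as follows.
\begin{enumerate}[noitemsep]
\item Put each star on its own shelf.
\item For each $k<M$, sort the loose items of class $k$ by nonincreasing height
and put them on shelves, $k$ at a time.
\item Sort the loose items of width at most $1/M$ by nonincreasing height and put them on shelves,
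opening a new shelf whenever the next item does not fit~\cite{cgjt}.
\item Pack the shelves of height more than $\eps/10$ into bins using Theorem~\ref{thm:kk}.
Add the remaining shelves by First-Fit.
\end{enumerate}
Each shelf of loose items is as tall as its first item.
The result is a 3-stage packing, and it is 2-stage if there are no stars.
Without stars, the procedure is essentially Caprara's HDH algorithm~\cite{caprara}.
The following lemma extends his analysis to stars and to random plans.
We defer its proof to Appendix~\ref{sec:shelf-proof}.

\begin{lemma}\label{lem:shelf}
Consider a packing into $m$ bins, and draw a random plan for each bin independently.
Suppose that $\E[\load(y)] \le C$ for every bin and every $y \in [0,1)$, where $C \le 2$.
Then the expected number of bins used by $\shelfPack$ is at most $(C+\eps)m+O_{\eps,M}(1)$.
\end{lemma}

So it suffices to find, for a single bin, a random plan that uses all of its items
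and has small expected load at every point.

\subsection{Choosing Stars}\label{sec:choose}

Fix a bin. A \emph{guest} is a non-wide item that meets a wide item.
A point $y \in [0,1)$ is \emph{free} if no wide item covers it.
The next lemma lets us put each guest in a star with a prescribed probability.

\begin{lemma}\label{lem:choose}
Assign a number $\gamma(i) \ge 0$ to each guest $i$, with $\gamma(i)=0$ if $w(i) \le 1/5$.
Suppose that for each non-free point $y$, the guests covering $y$ have total $\gamma$ at most $1/3$.
Then there is a random family of stars with no items in common, made of wide items and guests,
such that:
\begin{enumerate}[(a),noitemsep]
\item each guest $i$ is in a star with probability $\gamma(i)$;
\item a star that contains a guest contains every wide item that the guest meets;
\item if a guest covers a free point and is in a star, then it is the center and all leaves are wide.
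\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_1,\dots,W_q$ be the wide items from bottom to top.
Call a guest \emph{inner} if its span is contained in some $J(W_r)$, and \emph{outer} otherwise.
The wide items met by an outer guest $i$ have consecutive indices, say $r,\dots,r'$.
Give $i$ the index interval $[r,r'+1)$, with weight $\gamma(i)$.
Also give each $W_r$ the index interval $[r,r+1)$, with weight $1/3$.

An outer guest that meets $W_r$ extends below the bottom of $W_r$ or above its top.
Those of the first kind cover a common point of $J(W_r)$, and so do those of the second kind.
Hence, the index intervals containing any point have total weight at most $1/3+1/3+1/3=1$.
Choose a random family of disjoint index intervals by Lemma~\ref{lem:color}(a).

If the interval of an outer guest is chosen, form the star whose center is that guest
and whose leaves are the wide items it meets.
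If the interval of $W_r$ is chosen, apply Lemma~\ref{lem:color}(a) again, with fresh randomness,
to the spans of the inner guests that meet $W_r$, using the weights $3\gamma(i)$.
If any guests are selected, they become the leaves of a star with center $W_r$.

The chosen index intervals are disjoint, so no wide item is used twice.
An outer guest is used with probability $\gamma(i)$, and an inner guest with probability
$\frac13 \cdot 3\gamma(i)$. This proves (a).
Property (b) holds by construction, and (c) holds because a guest covering a free point is outer.
\end{proof}

We will use two simple bounds on the load.

\begin{lemma}\label{lem:load}
Consider a plan that uses all items of the bin and satisfies Lemma~\ref{lem:choose}(b).
\begin{enumerate}[(a),noitemsep]
\item If $y$ is not free, then $\load(y)$ equals 1 plus the weight of the loose guests covering $y$.
\item If $y$ is free, then $\load(y)$ is at most the weight of the loose items covering $y$
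plus the number of other items covering $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
A star whose span contains $y$ has an item that covers $y$, which gives (b).
Now suppose that a wide item $W$ covers $y$.
Every other item covering $y$ is a guest that meets $W$,
so every star whose span contains $y$ contains $W$.
Exactly one piece contains $W$, and it has weight 1 whether it is a star or the loose item $W$.
This gives (a).
\end{proof}

\subsection{Items of Width More Than \texorpdfstring{$1/3$}{1/3}}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Take an optimal packing of $I$ and let $M=3$.
Each item has class 1 or 2, and each point is covered by at most two items.
In each bin, apply Lemma~\ref{lem:choose} with $\gamma(i)=1/3$ for every guest,
and make all items outside the stars loose.

By Lemma~\ref{lem:load}(a), the expected load at a non-free point is at most
$1+\frac23\cdot\frac12=\frac43$.
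At a free point, a guest contributes $\frac23\cdot\frac12+\frac13=\frac23$ in expectation
to the bound in Lemma~\ref{lem:load}(b), and any other item contributes $\frac12$.
So the expected load is again at most $\frac43$.
By Lemma~\ref{lem:shelf}, some outcome uses at most $(4/3+\eps)\opt(I)+O_\eps(1)$ bins.
The matching lower bound is in Appendix~\ref{sec:lb}.
\end{proof}

\subsection{The \texorpdfstring{$\starPack$}{starPack} Construction}

We now allow arbitrary items. Let $M=6$.
The construction $\starPack$ starts from an optimal packing and has the following steps,
of which the first three are carried out independently in each bin.
\begin{enumerate}[A.,noitemsep]
\item Assign a probability to each non-wide item, according to its class.
\item Put the guests in stars with these probabilities.
\item Add certain other items, called \emph{riders}, to the stars. Make the remaining items loose.
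\item Pack all the pieces using $\shelfPack$.
\end{enumerate}

\noindent\textbf{A. Assigning Probabilities.}
For a non-wide item $i$, define $\gamma(i)$ by the following table.
\[ \begin{array}{c|cccc}
\text{class of } i & 2 & 3 & 4 & \ge 5\\ \hline
\gamma(i) & 1/5 & 1/10 & 1/25 & 0
\end{array} \]

\begin{lemma}\label{lem:linear}
Every non-wide item $i$ satisfies $(1-\gamma(i))\,\omega(i) \le \frac65 w(i)$.
\end{lemma}
\begin{proof}
For classes $k=2,3,4,5$, the left side equals $\frac25,\frac3{10},\frac6{25},\frac15$, respectively.
In each case this is $\frac65\cdot\frac1{k+1}$, and $w(i)>\frac1{k+1}$.
If $w(i) \le 1/6$, equality holds by the definition of $\omega_6$.
\end{proof}

\noindent\textbf{B. Creating Stars.}
The guests covering a non-free point have total width less than $1/2$.
Those with $\gamma>0$ have width more than $1/5$, so there are at most two of them.
If one has class 2, it is the only one, since $1/3+1/5>1/2$.
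Their total $\gamma$ is thus at most $1/5$, and we can draw a family of stars using Lemma~\ref{lem:choose}.

\medskip\noindent\textbf{C. Adding Riders.}
Call a point \emph{critical} if it is free and is covered by two guests of class 2.
A \emph{rider} is an item of class 3 or 4 that covers a critical point.

\begin{lemma}\label{lem:riders}
Riders meet no wide item. Each rider $c$ can be assigned a guest of class 2, called its \emph{host},
such that:
\begin{enumerate}[(a),noitemsep]
\item the host of $c$ covers every critical point that $c$ covers;
\item two riders with the same host do not meet.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{gap} is a maximal interval $G=[g_1,g_2)$ of free points.
Consider a guest that covers a point of $G$. It also covers a non-free point,
so it extends below $g_1$ or it covers $g_2$.
Call it a \emph{lower} guest of $G$ in the first case and an \emph{upper} guest in the second.
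All lower guests cover a common point with the wide item directly below $G$,
so their total width is less than $1/2$. The same holds for the upper guests.

Suppose that $G$ contains a critical point.
There is at most one lower guest and at most one upper guest of class 2.
So exactly two guests of class 2 cover points of $G$: a lower guest $a$ and an upper guest $b$.
The critical points of $G$ form the interval $Q := J(a)\cap J(b)\cap G$.

Let $c$ be a rider that covers a point of $Q$.
Since $w(c)>1/5$ and $1/3+1/5>1/2$, it can be neither a lower nor an upper guest of $G$.
So $c$ is not a guest, and $J(c) \subseteq G$. Let $a$ be its host. Then (a) holds.

Riders in different gaps do not meet. Suppose that two riders $c$ and $c'$ in $G$ meet.
Then the intervals $J(c)$, $J(c')$, and $Q$ intersect pairwise, and so they have a common point.
That point is covered by $a$, $b$, $c$, and $c'$, whose total width exceeds $2/3+2/5>1$.
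This contradiction proves (b).
\end{proof}

A host covers a free point. By Lemma~\ref{lem:choose}, it is in a star with probability $1/5$,
and in that case it is the center and all the leaves are wide.
Whenever this happens, add each of its riders $c$ as a leaf, with probability $5\gamma(c) \le 1/2$.
By Lemma~\ref{lem:riders}, the result is still a star.
No item is used twice, because each rider has one host.
Lemma~\ref{lem:choose}(b) still holds, because riders are not guests.

All items outside the stars are now made loose.
Thus, a non-wide item $i$ is in a star with probability exactly $\gamma(i)$
if it is a guest or a rider, and it is always loose otherwise.

\medskip\noindent\textbf{D. Packing the Pieces.}
To bound the number of bins used by $\shelfPack$, we bound the expected load.

\begin{lemma}\label{lem:wide-line}
If $y$ is not free, then $\E[\load(y)] < 8/5$.
\end{lemma}
\begin{proof}
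The guests covering $y$ have total width less than $1/2$.
By Lemmas~\ref{lem:load}(a) and~\ref{lem:linear}, summing over these guests gives
\[ \E[\load(y)] = 1+\sum_i (1-\gamma(i))\,\omega(i) \le 1+\frac65\sum_i w(i) < \frac85. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:free-line}
If $y$ is free, then $\E[\load(y)] \le 8/5$.
\end{lemma}
\begin{proof}
Consider the bound in Lemma~\ref{lem:load}(b), and let $i$ be an item covering $y$.
Define the \emph{excess} of $i$ as its expected contribution to that bound minus $\frac65 w(i)$.
The total width of these items is at most 1,
so it suffices to show that their total excess is at most $2/5$.

A guest or a rider contributes $(1-\gamma(i))\,\omega(i)+\gamma(i)$.
Any other item contributes $\omega(i) = (1-\gamma(i))\,\omega(i)+\gamma(i)\,\omega(i)$.
By Lemma~\ref{lem:linear}, the excess is at most $\gamma(i)$ in both cases,
and it is at most $1/10$ for an item of class 2 that is not a guest.
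In particular, only classes 2, 3, and 4 can have positive excess.
At most two items of class 2 cover $y$, so there are three cases.

\emph{No item of class 2 covers $y$.}
At most four items of class 3 or 4 cover $y$, and each has excess at most $1/10$.

\emph{One item of class 2 covers $y$.}
Its excess is at most $1/5$. The other items have total width less than $2/3$,
so at most three of them have class 3 or 4.
If there are at most two, their excess is at most $1/5$.
If there are three, then at most one has class 3, since $1/4+1/4+1/5>2/3$.
Their excess is then at most $1/10+2/25<1/5$.

\emph{Two items of class 2 cover $y$.}
The other items have total width less than $1/3$, so at most one of them has class 3 or 4.
Call it $c$, if it exists.
If the two items of class 2 are not both guests, the total excess is at most $1/5+1/10+1/10=2/5$.
Otherwise $y$ is critical, so $c$ is a rider, and its host covers $y$ by Lemma~\ref{lem:riders}(a).
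Whenever $c$ is in a star, its host is in the same star,
so Lemma~\ref{lem:load}(b) counts that star twice.
We may therefore charge $c$ only when it is loose.
It then contributes $(1-\gamma(c))\,\omega(c) \le \frac65 w(c)$,
and the total excess is at most $1/5+1/5=2/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The plans drawn by $\starPack$ are independent and use every item.
By Lemmas~\ref{lem:wide-line} and~\ref{lem:free-line}, we can apply Lemma~\ref{lem:shelf}
with $C=8/5$ and $m=\opt(I)$.
Hence, some outcome is a 3-stage packing of $I$ into at most $(8/5+\eps)\opt(I)+O_\eps(1)$ bins.
\end{proof}

\section{Two-Stage Packing of Skewed Rectangles}\label{sec:skewed}

For skewed items we need no stars, and so we do not need to know an optimal packing.
As in~\cite{ks}, we use both horizontal and vertical shelves.
The difference is that we do not send a flat item to a fixed kind of shelf.
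Instead, every item chooses at random, favoring the direction in which it wastes less space.

Let $K := \floor{1/\delta}$ and $M := K+1$.
Define the \emph{efficiency} of a length $x \in (0,1]$ as $e(x) := x/\omega_M(x)$,
and for an item $i$, let $\sigma(i) := e(w(i))+e(h(i))$.

\begin{lemma}\label{lem:eff}
Every $\delta$-skewed item $i$ satisfies $\sigma(i) \ge \frac{3K+1}{2(K+1)}$.
\end{lemma}
\begin{proof}
We always have $e(x) \ge 1/2$. Suppose that $x \le \delta \le 1/K$.
If $x \le 1/(K+1)$, then $e(x)=K/(K+1)$. Otherwise $\floor{1/x}=K$, and $e(x)=Kx>K/(K+1)$.
One side of $i$ has length at most $\delta$, so $\sigma(i) \ge 1/2+K/(K+1)$.
\end{proof}

The algorithm $\skewedPack$ works as follows.
\begin{enumerate}[noitemsep]
\item Independently for each item $i$, put $i$ in a set $I_1$ with probability $e(w(i))/\sigma(i)$,
and in a set $I_2$ otherwise.
\item Pack $I_1$ using $\shelfPack$ with parameter $\eps/2$, treating all items as loose.
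\item Pack $I_2$ into new bins in the same way, with the two axes exchanged.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:skewed}]
The algorithm runs in polynomial time, and each bin that it produces is 2-stage.
For the analysis, fix an optimal packing of $I$.
In each of its bins, consider the plan that has no stars and whose loose items are those in $I_1$.
These plans are independent.
By Lemma~\ref{lem:eff}, summing over the items that cover a point $y$ gives
\[ \E[\load(y)] = \sum_i \frac{e(w(i))}{\sigma(i)}\cdot\frac{w(i)}{e(w(i))}
= \sum_i \frac{w(i)}{\sigma(i)} \le \frac{2(K+1)}{3K+1}. \]
Item $i$ is in $I_2$ with probability $e(h(i))/\sigma(i)$,
so the same bound holds for $I_2$ with the axes exchanged.
Applying Lemma~\ref{lem:shelf} to both sets and adding gives the first bound of the theorem.
The second follows from
\[ \frac{4(K+1)}{3K+1} = \frac43\left(1+\frac{2}{3K+1}\right)
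\le \frac43\left(1+\frac1{K+1}\right) < \frac43(1+\delta). \qedhere \]
\end{proof}

\appendix

\section{Details of \texorpdfstring{$\shelfPack$}{shelfPack}}\label{sec:shelf-proof}

\begin{proof}[Proof of Lemma~\ref{lem:shelf}]
Let $\eta := \eps/10$.
For a set $U \subseteq (0,1]$, let $X(U)$ be the total weight, over all bins,
of the pieces whose height is in $U$.
For a function $v$, let $X[v]$ be the sum of $(\text{weight})\cdot v(\text{height})$ over all pieces.
Call $U$ an \emph{up-set} if $h \in U$ and $h \le h' \le 1$ imply $h' \in U$.
If $v:(0,1]\to[0,1]$ is nondecreasing, then each $U_s := \{h : v(h)>s\}$ is an up-set, and
\begin{equation}\label{eq:layers}
X[v] = \int_0^1 X(U_s)\,ds.
\end{equation}

\medskip\noindent\textbf{Counting shelves.}
Steps 2 and 3 of $\shelfPack$ process $M$ groups of loose items.
In each group, every shelf except the last holds weight at least 1.
For a shelf of Step 3, this is because its items have total width more than $1-1/M$.
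Moreover, the items on a shelf are at least as tall as the next shelf of the group.
So for an up-set $U$, the number of shelves of a group with height in $U$
is at most 1 plus the weight of the group's items with height in $U$.
Each star has weight 1 and occupies one shelf.
Hence, at most $X(U)+M$ shelves have height in $U$.
Let $L$ be the list of shelf heights. Integrating as in~\eqref{eq:layers}, we get
\begin{equation}\label{eq:shelves}
\sum_{h\in L} v(h) \le X[v]+M
\qquad\text{for every nondecreasing } v:(0,1]\to[0,1].
\end{equation}

\medskip\noindent\textbf{Expectation.}
A bin has finitely many possible pieces.
Give the span of each one a weight equal to the weight of the piece
times the probability that it occurs in the plan.
The total weight at a point $y$ is $\E[\load(y)] \le C$.
Applying Lemma~\ref{lem:color}(b) to each bin gives
\begin{equation}\label{eq:mean}
\E X[v] \le Cm \qquad\text{for every dual feasible } v.
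\end{equation}

\medskip\noindent\textbf{Concentration.}
Every plan has $\load(y) \le 5$.
Indeed, a loose item has weight at most twice its width,
and a star whose span contains $y$ has an item of width more than $1/5$ that covers $y$.
Let $\mathrm{id}(h) := h$. A single bin contributes $\int_0^1 \load(y)\,dy \le 5$ to $X[\mathrm{id}]$.
It therefore contributes at most $5/\eta$ to $X(U)$ for any $U \subseteq (\eta,1]$.
Since the plans are independent, bounding the standard deviations gives
\[ \E\bigl|X[\mathrm{id}]-\E X[\mathrm{id}]\bigr| \le 5\sqrt m
\qquad\text{and}\qquad
\E\bigl|X(U)-\E X(U)\bigr| \le \frac5\eta\sqrt m. \]

Define $Z' := |X[\mathrm{id}]-\E X[\mathrm{id}]|$ and $Z := \max_U (X(U)-\E X(U))$,
where $U$ ranges over the up-sets contained in $(\eta,1]$.
The empty set is allowed, so $Z \ge 0$.
Only finitely many heights can occur, so it suffices to consider a finite chain of up-sets.
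Group them by the value of $\floor{\E X(U)/(\eta m)}$. There are at most $5/\eta^2+1$ groups.
If $U^*$ is the largest set in the group of $U$, then
\[ X(U)-\E X(U) \le X(U^*)-\E X(U^*)+\eta m. \]
So $Z \le \eta m+\sum_{U^*} |X(U^*)-\E X(U^*)|$, and hence
$\E[Z+Z'] \le \eta m+O_\eta(\sqrt m)$.

\medskip\noindent\textbf{Counting bins.}
Let $L'$ be the list of shelf heights that exceed $\eta$.
Let $v$ be dual feasible, and let $v'$ equal $v$ on $(\eta,1]$ and 0 elsewhere.
Then $v'$ is also dual feasible.
By~\eqref{eq:layers} and~\eqref{eq:mean}, $X[v'] \le \E X[v']+Z \le Cm+Z$.
This holds for all $v$ simultaneously, so~\eqref{eq:shelves} gives $\lp(L') \le Cm+Z+M$.
Likewise, applying~\eqref{eq:shelves} and~\eqref{eq:mean} to $\mathrm{id}$ gives
$\sum_{h\in L} h \le Cm+Z'+M$.

If First-Fit opens no new bin, the number of bins is at most $(1+\eta)\lp(L')+O_\eta(1)$,
by Theorem~\ref{thm:kk}.
Otherwise, every bin except the last is filled to a height of more than $1-\eta$,
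so there are at most $1+\sum_{h\in L} h/(1-\eta)$ bins.
In both cases, the number of bins is at most $(1+2\eta)(Cm+Z+Z'+M)+O_\eta(1)$.
Since $C \le 2$, the expectation of this quantity is at most
\[ (C+6\eta)m+O_\eta(\sqrt m)+O_{\eta,M}(1) \le (C+\eps)m+O_{\eps,M}(1). \qedhere \]
\end{proof}

\section{Lower Bound and the Rotational Case}\label{sec:lb}

Both observations in this section appear in~\cite{ks}. We include them for completeness.

\medskip\noindent\textbf{Lower bound.}
Let $I$ consist of $2m$ items of size $0.6\times0.4$ and $2m$ items of size $0.4\times0.6$.
All widths exceed $1/3$.
Two items of each kind fit in a bin as a pinwheel, so $\opt(I) \le m$.
Now consider a guillotinable bin with at least two items,
and the first cut that has items on both sides. By symmetry, assume that it is vertical.
The narrower side has width at most $0.5$, so it holds exactly one item.
The other side has width at most $0.6$, so it holds at most two.
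Hence, $\opt_g(I) \ge 4m/3$.

\medskip\noindent\textbf{Rotations.}
Suppose that items may be rotated by 90 degrees.
Orient each item as in an optimal packing with rotations, and call the resulting instance $I'$.
Then $\opt(I')$ is the optimum with rotations,
and every guillotinable packing of $I'$ is a guillotinable packing of $I$ with rotations.
If $I$ is $\delta$-skewed, then so is $I'$.
So the bounds on APoG given by Theorems~\ref{thm:main} and~\ref{thm:skewed} also hold with rotations.

\end{document}
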